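\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Automorphisms of Shimura curve quotients]{Point counts, Hecke correspondences, and automorphisms of Shimura curve quotients}
\author{Claude}
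\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an Atkin--Lehner quotient of $X_0^D(N)$ of genus $g\geq 2$ with an exceptional automorphism over $\Q$ has at least $2\ell(g-1)$ points over $\F_{\ell^2}$ for every prime $\ell\nmid DN$, and we deduce that $g\leq(\ell+1)(\ell+2)/2$. In particular, if $DN$ is odd and squarefree, then a quotient of genus $g>6$ has only Atkin--Lehner automorphisms. This is within one of the best possible bound. For the full quotient $X_0^D(N)^*$ of squarefree level we obtain bounds independent of $N$: its automorphism group is trivial if $g>8$ and $D$ is odd, if $g>10$ and $3\nmid D$, and whenever $g>171$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{MPSS}, Mercuri--Padurariu--Saia--Stirpe compute point counts over finite fields for the Shimura curves $X_0^D(N)$ and their quotients by subgroups $W$ of the Atkin--Lehner group $W_0(D,N)$. They apply these counts, through criteria of Gonz\'alez \cite{Gon17} and Kontogeorgis--Rotger \cite{KR08}, to the $10609$ pairs $(D,N)$ for which $D>1$, $N$ is squarefree, $DN\leq10000$, and the star quotient $X_0^D(N)^*=X_0^D(N)/W_0(D,N)$ has genus greater than $2$. Outside a list of $1321$ pairs, they find that every quotient has only Atkin--Lehner automorphisms. For $X_0^D(N)$ itself, $12$ pairs are left open \cite[Theorem~1.3 and Corollary~5.4]{MPSS}.

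For modular curves, which are the case $D=1$, more is known. The automorphisms of $X_0(N)^*$ were determined by Baker--Hasegawa \cite{BH03} for prime $N$ and by Bars--Gonz\'alez \cite{BG21} for squarefree $N$. Dose--Lido--Mercuri \cite{DLM22,DLM26} treat many other modular curves using gonality bounds. For $D>1$, Assaf--Hashimoto \cite{AH26} have partly classified the hyperelliptic quotients.

Here we prove a criterion that has no restriction on the level and no list of exceptions, and that applies in very small genus. Throughout, $D\geq1$ is the discriminant of an indefinite quaternion algebra over $\Q$ and $N\geq 1$ is coprime to $D$. An automorphism is \emph{exceptional} if it is not induced by a M\"obius transformation of the upper half-plane. If $N$ is squarefree and the genus is at least $2$, then every automorphism is defined over $\Q$, and the exceptional ones are exactly those that are not Atkin--Lehner (Proposition~\ref{prop:known}).

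\begin{theorem}\label{thm:good}
Let $Y=X_0^D(N)/W$ have genus $g\geq2$, and suppose that $Y$ has an exceptional automorphism defined over $\Q$. Then, for every prime $\ell\nmid DN$,
\[
\#Y(\F_{\ell^2})\geq 2\ell(g-1)\qquad\text{and}\qquad g\leq\frac{(\ell+1)(\ell+2)}{2}.
\]
In particular, if $DN$ is odd and squarefree, then $\Aut(X_0^D(N)/W)=W_0(D,N)/W$ for every $W$ such that the quotient has genus greater than $6$.
\end{theorem}

\begin{remark}
The curve $X_0(645)^*$ has genus $5$ and a non-trivial involution \cite[Theorem~2]{BG21}. So the optimal genus bound in odd level is $5$ or $6$. The $12$ curves left open in \cite{MPSS} all have $DN$ odd and genus at least $13$, so Theorem~\ref{thm:good} covers them.
\end{remark}

For the star quotient we can also use the primes dividing $N$. The resulting genus bounds depend only on $D$.

\begin{theorem}\label{thm:star}
Let $N$ be squarefree. Suppose that $X_0^D(N)^*$ has genus $g\geq2$ and a non-trivial automorphism.
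\begin{enumerate}
\item If $D$ is odd, then $g\leq8$.
\item If $p$ is an odd prime not dividing $D$, then $g\leq(p+1)(p+2)/2$.
\item If $p$ is an odd prime dividing $N$, then $X_0^D(N/p)^*$ has genus at most $3$.
\end{enumerate}
In particular, $g\leq10$ unless $6\mid D$.
\end{theorem}

Combining these theorems with a gonality estimate gives absolute bounds.

\begin{corollary}\label{cor:uniform}
Let $D>1$, and let $Y$ be as in Theorem~\ref{thm:good}.
\begin{enumerate}
\item We have $g\leq210$ and $DN<3\cdot10^6$.
\item If $N$ is squarefree and $Y=X_0^D(N)^*$, then $g\leq171$.
\item If $DN$ is odd, then $DN<10000$ or $DN=15015$.
\end{enumerate}
\end{corollary}

\begin{remark}
These results fall short of a full classification. We do not decide whether genus $6$ occurs in odd level, and we do not expect the constants for $6\mid D$ to be close to optimal. Some condition on the genus is needed for $D>1$ as well. For example, $X_0^{145}(1)/\langle w_{145}\rangle$ has genus $3$ and is geometrically hyperelliptic, while its star quotient has genus $2$ \cite[\S6]{MPSS}.
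\end{remark}

An automorphism $u$ over $\Q$ commutes with the Hecke operator $T_\ell$ on the Jacobian. Following Kenku--Momose \cite{KM88} and \cite{DLM22}, one usually exploits this by constructing a function of degree at most $2(\ell+1)$ on $Y$. We instead intersect the curves $T_\ell$ and $(u\times u)(T_\ell)$ in $Y\times Y$. They are numerically equivalent, and they are distinct if $u$ is exceptional. Hence $T_\ell$ has non-negative self-intersection. This forces about $2\ell g$ points over $\F_{\ell^2}$, which an argument of Ihara \cite{Iha81} rules out unless $g$ is small.

Section~\ref{sec:shimura} contains background on Shimura curves, and Section~\ref{sec:corr} gives the intersection argument. We prove Theorem~\ref{thm:good} in Section~\ref{sec:counts}, Theorem~\ref{thm:star} in Section~\ref{sec:star}, and Corollary~\ref{cor:uniform} in Section~\ref{sec:uniform}. None of the proofs uses machine computation.

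\section{Shimura curves}\label{sec:shimura}

Let $B$ be the quaternion algebra over $\Q$ of discriminant $D$, and let $\mathcal O\subset B$ be an Eichler order of level $N$. Fix an isomorphism $B\otimes\R\cong M_2(\R)$, and let $G\subset\PSL_2(\R)$ be the image of the elements of $B$ of positive reduced norm. We write $\omega(n)$ for the number of primes dividing $n$, $\varphi$ for Euler's function, and $\psi(n)=n\prod_{p\mid n}(1+1/p)$.

\subsection{Atkin--Lehner quotients and their Fuchsian groups}

Let $\Gamma\subset G$ be the image of the norm one units of $\mathcal O$, and let $\Gamma^*\subset G$ be the normalizer of $\mathcal O$. Then $\Gamma$ is a lattice in $\PSL_2(\R)$ with commensurator $G$, and
\[
W_0(D,N)=\Gamma^*/\Gamma=\{w_m: m\parallel DN\}\cong(\Z/2\Z)^{\omega(DN)}.
\]
For $W\leq W_0(D,N)$, let $\Gamma_W\subset\Gamma^*$ be the preimage of $W$. The curve $Y=X_0^D(N)/W$ is defined over $\Q$, and $Y(\C)$ is $\Gamma_W\backslash\HH$, together with the cusps if $D=1$. We write $J$ for its Jacobian.

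\begin{definition}
An automorphism of $Y_\C$ is \emph{modular} if it is induced by an element of $\PSL_2(\R)$ normalizing $\Gamma_W$. Otherwise it is \emph{exceptional}.
\end{definition}

For a prime $q\nmid D$, the group $G$ acts on the Bruhat--Tits tree of $\mathrm{PGL}_2(\Q_q)$. Strong approximation gives the following description. If $q\nmid N$, then $\Gamma$ fixes exactly one point of the tree. This point is a vertex, it is also fixed by $\Gamma^*$, and $\Gamma$ is doubly transitive on its $q+1$ neighbours. If $q\parallel N$, then the fixed set of $\Gamma$ is one closed edge, which $w_q$ reverses.

\begin{lemma}\label{lem:dense}
The following subgroups of $\PSL_2(\R)$ are dense:
\begin{enumerate}
\item $\langle\Gamma,\delta\rangle$, where $\delta\in\mathcal O$ has prime reduced norm $\ell\nmid DN$;
\item $\langle\Gamma^*,\delta\rangle$, where $N$ is squarefree and $\delta\in\PSL_2(\R)\setminus\Gamma^*$.
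\end{enumerate}
\end{lemma}

\begin{proof}
Call the group $\Lambda$. The Lie algebra of its closure is normalized by the Zariski dense group $\Gamma$, so $\Lambda$ is either dense or discrete. Suppose it is discrete. Then it contains $\Gamma$ with finite index, so it lies in $G$ and has a finite orbit on each tree. Hence it fixes a point of each tree.

In case (1), $\Lambda$ must then fix the vertex fixed by $\Gamma$ at $\ell$. But $\delta$ moves that vertex. In case (2), $\Lambda$ must fix the unique fixed point of $\Gamma^*$ in each tree. So $\delta$ normalizes $\mathcal O\otimes\Z_q$ for all $q\nmid D$, and it does so automatically for $q\mid D$. This gives $\delta\in\Gamma^*$, a contradiction.
\end{proof}

\subsection{Known results in squarefree level}

The following facts are standard; compare \cite{BH03,KR08}.

\begin{proposition}\label{prop:known}
Suppose that $N$ is squarefree and that $Y$ has genus at least $2$.
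\begin{enumerate}
\item Every automorphism of $Y_\C$ is defined over $\Q$, and the group of modular automorphisms is $W_0(D,N)/W$.
\item If $Y=X_0^D(N)^*$, then $\End(J)$ is commutative, and every non-trivial automorphism of $Y$ is an exceptional involution.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite{Rib80}, $J$ is isogenous over $\Q$ to a factor of the Jacobian of $X_0(DN)$. It is therefore semistable, and all its endomorphisms are defined over $\Q$ \cite{Rib75}. The same follows for automorphisms of $Y$, since they act faithfully on $J$. The normalizer of $\Gamma_W$ is discrete and contains $\Gamma^*$, so it equals $\Gamma^*$ by Lemma~\ref{lem:dense}(2). This proves (1).

For $M\mid N$, the oldforms arising from a newform of level $DM$ span the regular representation of $\langle w_q:q\mid N/M\rangle$. So each newform contributes at most once to the Jacobian of the star quotient. Thus $\End(J)\otimes\Q$ is a product of totally real fields, which gives (2).
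\end{proof}

\subsection{Reductions}

Let $\ell\nmid DN$ be prime. The curve $X_0^D(N)$ has a smooth proper model over $\Z_\ell$. So does $Y$, because a quotient of a smooth relative curve over $\Z_\ell$ by a finite group is smooth \cite[Notes on Chapters 8 and 10]{KM85}. The Hecke operator $T_\ell\in\End(J)$ reduces to the sum of Frobenius and Verschiebung. Since reduction is injective on endomorphisms, $T_\ell$ commutes with every endomorphism of $J$ defined over $\Q$.

The eigenvalues $a_1,\dots,a_g$ of $T_\ell$ on $H^0(Y,\Omega^1)$ are the roots of a monic polynomial over $\Z$. They are real and satisfy $|a_i|\leq2\sqrt\ell$. The point counts $n_k=\#Y(\F_{\ell^k})$ are
\begin{equation}\label{eq:counts}
\begin{aligned}
n_1&=\ell+1-\sum a_i, & n_3&=\ell^3+1-\sum(a_i^3-3\ell a_i),\\
n_2&=\ell^2+1-\sum(a_i^2-2\ell),\quad & n_4&=\ell^4+1-\sum(a_i^4-4\ell a_i^2+2\ell^2).
\end{aligned}
\end{equation}
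The supersingular points of $X_0^D(N)$ modulo $\ell$ are defined over $\F_{\ell^2}$. Counting them by Eichler's mass formula gives (see \cite[\S2]{AH26})
\begin{equation}\label{eq:mass}
n_2\geq\frac{(\ell-1)\varphi(D)\psi(N)}{12\,|W|}.
\end{equation}

At primes dividing $N$ we use the following description. Its consequences for Atkin--Lehner quotients are studied in general in \cite{APS26}.

\begin{theorem}[\cite{DR73,Buz97}]\label{thm:DR}
Let $p\parallel N$. The curve $X_0^D(N)$ has a semistable model over $\Z_p$ on which $W_0(D,N)$ acts. Its special fibre consists of two copies of $X_0^D(N/p)_{\F_p}$, interchanged by $w_p$. Each supersingular point $s$ of the first copy is glued to the point $F(s)$ of the second, where $F$ is Frobenius. The natural map to $X_0^D(N/p)$ extends to a finite map of models, which is the identity on the first copy and $F$ on the second.
\end{theorem}

\section{Correspondences}\label{sec:corr}

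\subsection{Basic properties}

In this section we work over $\C$. A \emph{symmetric correspondence of degree $d$} on $Y$ is an effective divisor $Z$ on $Y\times Y$ that contains no fibre, is invariant under exchanging the factors, and has degree $d$ over each factor. It assigns to a point $P$ an effective divisor $Z(P)$ of degree $d$, and so induces an endomorphism $z$ of $J$. Let $\tr$ denote half the trace on $H^1(Y,\Q)$. For two such correspondences, the Lefschetz formula reads
\begin{equation}\label{eq:lef}
Z\cdot Z'=2dd'-2\tr(zz').
\end{equation}

For $\delta\in G$, let $C_\delta\subset Y\times Y$ be the closure of the image of $\HH$ under $\tau\mapsto(\tau,\delta\tau)$. It is an irreducible algebraic curve, because $\delta$ commensurates $\Gamma_W$.

For $\ell\nmid DN$, the Hecke correspondence $T_\ell$ is symmetric of degree $\ell+1$. It is supported on $C_\delta$, where $\delta\in\mathcal O$ has reduced norm $\ell$. For general $P$, the divisor $T_\ell(P)$ consists of $\ell+1$ distinct points, none equal to $P$. Indeed, let $P$ be the image of a point $\tau$ with trivial stabilizer in $G$, and let $o$ be the vertex at $\ell$ fixed by $\Gamma_W$. The image of $\gamma\tau$ in $Y$ then determines the vertex $\gamma^{-1}o$, for $\gamma\in G$. The point $P$ gives $o$, and the points of $T_\ell(P)$ give its $\ell+1$ neighbours.

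\subsection{Correspondences and exceptional automorphisms}

The next lemma recognizes modular automorphisms through an invariant measure, an idea found in work of Clozel--Ullmo \cite{CU03}.

\begin{lemma}\label{lem:rigid}
Let $\delta\in G$ be such that $\langle\Gamma_W,\delta\rangle$ is dense in $\PSL_2(\R)$. If an automorphism $u$ of $Y$ satisfies $(u\times u)(C_\delta)=C_\delta$, then $u$ is modular.
\end{lemma}

\begin{proof}
Let $\mu$ be the hyperbolic area form on $Y$, defined away from the elliptic points and cusps. Write $u^*\mu=\rho\mu$. The function $\rho$ is positive and continuous outside a finite set.

Let $p_1,p_2$ be the two projections. As $\delta$ is an isometry of $\HH$, we have $p_1^*\mu=p_2^*\mu$ on $C_\delta$, outside a finite set. Pulling back by $u\times u$ gives $p_1^*(\rho\mu)=p_2^*(\rho\mu)$, and hence $\rho\circ p_1=\rho\circ p_2$ there. So the lift of $\rho$ to $\HH$, which is continuous outside a discrete set, is invariant under $\delta$ as well as $\Gamma_W$. By density it is constant. Comparing total areas gives $\rho=1$.

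Thus the conformal map $u$ is an isometry outside a finite set. It therefore preserves cusps and cone angles, so it is an automorphism of the hyperbolic orbifold $\Gamma_W\backslash\HH$. It lifts to an orientation-preserving isometry of the universal cover $\HH$, and this lift normalizes $\Gamma_W$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $Z$ be a symmetric correspondence of degree $d>0$ supported on $C_\delta$, where $\langle\Gamma_W,\delta\rangle$ is dense. Suppose that its endomorphism $z$ commutes with an exceptional automorphism $u$. Then
\[
\tr(z^2)\leq d^2,
\]
and $Y$ has gonality at most $2d$ over $\C$.
\end{proposition}

\begin{proof}
The correspondence $Z'=(u\times u)(Z)$ is symmetric of degree $d$ and induces $u_*zu_*^{-1}=z$. By Lemma~\ref{lem:rigid}, the supports of $Z$ and $Z'$ are distinct irreducible curves. So \eqref{eq:lef} gives
\[
0\leq Z\cdot Z'=2d^2-2\tr(z^2).
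\]

The gonality bound is the argument of \cite{KM88}. Since $Z$ and $Z'$ induce the same endomorphism, we have $Z(P)+Z'(Q)\sim Z'(P)+Z(Q)$ for all $P,Q$. For general $P$ and $Q$, the divisor $Z(P)$ is disjoint from the right-hand side. So the two sides are distinct, linearly equivalent effective divisors of degree $2d$.
\end{proof}

\section{Point counts at good primes}\label{sec:counts}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
The exceptional automorphism is defined over $\Q$, so it commutes with $T_\ell$ on $J$. By Lemma~\ref{lem:dense}(1) and Proposition~\ref{prop:key},
\begin{equation}\label{eq:S}
S:=\sum a_i^2\leq(\ell+1)^2.
\end{equation}
By \eqref{eq:counts}, this says that $n_2=\ell^2+1+2\ell g-S\geq2\ell(g-1)$.

As in \cite{Iha81}, we now use $n_4\geq n_2$. By \eqref{eq:counts}, this inequality is
\begin{equation}\label{eq:ihara}
\sum\bigl(a_i^4-(4\ell+1)a_i^2+2\ell^2+2\ell\bigr)\leq\ell^4-\ell^2.
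\end{equation}
Since $a_i^4\geq2a_i^2-1$, it follows that
\begin{equation}\label{eq:gS}
(2\ell^2+2\ell-1)\,g\leq\ell^4-\ell^2+(4\ell-1)S.
\end{equation}
By \eqref{eq:S}, the right-hand side is at most
\[
\ell^4+4\ell^3+6\ell^2+2\ell-1=(2\ell^2+2\ell-1)\,\frac{\ell^2+3\ell+4}{2}-\frac{(\ell-1)(\ell+2)}{2}.
\]
So $g<(\ell^2+3\ell+4)/2$, that is, $g\leq(\ell+1)(\ell+2)/2$. The last assertion follows by taking $\ell=2$ and applying Proposition~\ref{prop:known}(1).
\end{proof}

\section{Automorphisms of star quotients}\label{sec:star}

In this section $N$ is squarefree, $Y=X_0^D(N)^*$ has genus $g\geq2$, and $u$ is a non-trivial automorphism of $Y$. By Proposition~\ref{prop:known}, $u$ is an exceptional involution and commutes with all of $\End(J)$.

\subsection{A correspondence at primes dividing the level}

Fix a prime $p\mid N$, and put
\[
X'=X_0^D(N)/\langle w_m:p\nmid m\rangle,\qquad Y_0=X_0^D(N/p)^*.
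\]
Let $\alpha\colon X'\to Y_0$ be the natural map, of degree $p+1$, and let $\pi\colon X'\to Y$ be the quotient by $w=w_p$. For $P\in Y$, set
\[
\beta(P)=\alpha_*\pi^*(P).
\]
This is an effective divisor of degree $2$ on $Y_0$. We also write $\beta$ for the induced map from $J$ to the Jacobian $J_0$ of $Y_0$, and $\beta^t=\pi_*\alpha^*$ for its transpose.

Let $g_0$ be the genus of $Y_0$, and put $r=g-g_0$. In this section, $a_1,\dots,a_{g_0}$ denote the eigenvalues of $T_p$ on $H^0(Y_0,\Omega^1)$. We have
\[
\beta\beta^t=\alpha_*(1+w)\alpha^*=p+1+T_p,
\]
which is an isogeny because $|a_i|\leq2\sqrt p$. So the eigenvalues of $\beta^t\beta$ on $H^0(Y,\Omega^1)$ are the numbers $p+1+a_i$, together with $0$ repeated $r$ times.

Write the divisor $X'\times_{Y_0}X'$ on $X'\times X'$ as the diagonal plus a correspondence $R$ of degree $p$, and put $E=(\pi\times\pi)_*R$.

\begin{lemma}\label{lem:E}
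The support of $E$ is not invariant under $u\times u$, and
\begin{equation}\label{eq:E}
4r+\sum_{i=1}^{g_0}(p-1+a_i)^2\leq4p^2.
\end{equation}
\end{lemma}

\begin{proof}
The Fuchsian group of $Y_0$ fixes a vertex of the tree at $p$ and is doubly transitive on the $p+1$ edges at that vertex. The stabilizer of one of these edges is the Fuchsian group of $X'$. Hence $R$ is irreducible, and $E$ is supported on $C_\delta$ for an element $\delta$ that moves this edge. In particular $\delta\notin\Gamma^*$. The first claim now follows from Lemmas~\ref{lem:dense}(2) and~\ref{lem:rigid}.

The correspondence $E$ is symmetric of degree $2p$. It induces $\pi_*(\alpha^*\alpha_*-1)\pi^*=\beta^t\beta-2$. So Proposition~\ref{prop:key} gives \eqref{eq:E}.
\end{proof}

\subsection{Lowering the level}

In this subsection $p$ is odd. Reducing an involution of a star quotient modulo a prime dividing the level is a technique used for $D=1$ in \cite{BH03,BG21}. We will lift the reduced involution back to characteristic zero and compare it with $\beta$.

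Since $p$ is odd, forming quotients by Atkin--Lehner groups commutes with reduction modulo $p$. Let $\overline Y_0$ be the reduction of $Y_0$. By Theorem~\ref{thm:DR}, $Y$ has a model $\mathcal Y$ over $\Z_p$ whose special fibre $\overline Y$ is an irreducible nodal curve. Its normalization $\nu\colon\overline Y_0\to\overline Y$ identifies $s$ with $F(s)$ for each supersingular point $s\notin\overline Y_0(\F_p)$. There are $r$ nodes, so
\[
2r\leq\#Y_0(\F_{p^2})-\#Y_0(\F_p).
\]
By \eqref{eq:counts}, this is equivalent to
\begin{equation}\label{eq:nodes}
g\leq\frac{p^2-p}{2}+(p+1)g_0-\frac12\sum_{i=1}^{g_0}(a_i^2-a_i).
\end{equation}

\begin{lemma}\label{lem:descend}
Suppose that $g_0\geq2$. There are an automorphism $v$ of $(Y_0)_\C$, a sign $\varepsilon$, and a divisor $L$ on $(Y_0)_\C$ such that
\[
\beta(uP)-\varepsilon\,v(\beta(P))\sim L\qquad\text{for all }P\in Y(\C).
\]
If $(Y_0)_\C$ is hyperelliptic, we may take $\varepsilon=1$.
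\end{lemma}

\begin{proof}
As $u$ is an involution, $u^*=u_*$ on $J$. This map commutes with $\beta^t\beta$, so it preserves the identity component of $\ker\beta$. Hence there is $u_0\in\End_\Q(J_0)\otimes\Q$ with $\beta u^*=u_0\beta$.

The model $\mathcal Y$ is stable, so $u$ extends to it. The reduction of $u$ lifts to an automorphism $\bar u$ of the normalization $\overline Y_0$, defined over $\F_p$. By Theorem~\ref{thm:DR}, the reduction of $\beta$ is the surjection
\[
(1+F)\,\nu^*\colon\Pic^0(\overline Y)\longrightarrow\Pic^0(\overline Y_0).
\]
Since $\bar u$ commutes with $F$, we have $\beta u^*=\bar u^*\beta$ on the special fibre. So $u_0$ reduces to $\bar u^*$.

Choose $k\geq1$ with $ku_0\in\End(J_0)$, and regard $J_0$ as an abelian scheme over $\Z_p$. The endomorphism $ku_0$ of the finite flat group scheme $J_0[k]$ vanishes on the special fibre. Its kernel is flat. This is clear for the prime-to-$p$ part, which is \'etale. For the $p$-part it is Raynaud's theorem that morphisms of finite flat commutative group schemes have flat kernels when the ramification index of the base is less than $p-1$ \cite[Corollaire~3.3.6]{Ray74}. Thus $ku_0$ kills $J_0[k]$, and $u_0\in\End(J_0)$.

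The endomorphism $u_0$ preserves the principal polarization, because its reduction does. By Torelli's theorem, $u_0=\varepsilon v_*$ for an automorphism $v$ and a sign $\varepsilon$, with $\varepsilon=1$ in the hyperelliptic case. The identity $\beta u_*=\varepsilon v_*\beta$ is the assertion of the lemma.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $g_0\leq3$. If $g_0=3$, then $a_1+a_2+a_3=-(p+1)$.
\end{proposition}

\begin{proof}
We work over $\C$. Assume $g_0\geq3$, and take $v,\varepsilon,L$ as in Lemma~\ref{lem:descend}, with $\varepsilon=1$ if $Y_0$ is hyperelliptic.

Let $Z\subset Y\times Y_0$ be the image of $(\pi,\alpha)$. It is an irreducible curve whose fibre over $P$ is $\beta(P)$. The support of $E$ is the closure of the set of pairs $P\neq Q$ for which $\beta(P)$ meets $\beta(Q)$. If $(u\times v)(Z)=Z$, then $u\times u$ would preserve this support, contrary to Lemma~\ref{lem:E}. So $Z\cap(u\times v)(Z)$ is finite. This means that $\beta(uP)$ and $v(\beta(P))$ are disjoint for all but finitely many $P$.

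Let $y\in Y_0$ be a general point, write $\alpha^{-1}(y)=\{x_0,\dots,x_p\}$, and put
\[
y_i=\alpha(wx_i),\qquad P_i=u(\pi(x_i)),\qquad A_i=v(\beta(P_i)).
\]
The $y_i$ are the points of $T_p(y)$, so $y,y_0,\dots,y_p$ are distinct. Since $\beta(uP_i)=y+y_i$, we have $y_0\notin A_0$ and
\begin{equation}\label{eq:L}
y+y_i-\varepsilon A_i\sim L\qquad(0\leq i\leq p).
\end{equation}
Moreover $h^0(A_0)=1$. Otherwise $Y_0$ would have a hyperelliptic involution $\iota$ with $\alpha w=\iota\alpha$, and all the $y_i$ would coincide.

Suppose that $\varepsilon=1$. For $i=1,2,3$, relation \eqref{eq:L} gives $A_0+y_i\sim A_i+y_0$. These divisors are different, as only the second contains $y_0$. So $h^0(A_0+y_i)=2$, and there is a section of $A_0+y_i$ that is not a section of $A_0$. Since $y_1,y_2,y_3$ are distinct, it follows that
\[
h^0(A_0+y_1+y_2+y_3)\geq4.
\]
This divisor has degree $5$. It is special by Riemann--Roch, because $g_0\geq3$. This contradicts Clifford's theorem.

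Hence $\varepsilon=-1$, the curve $Y_0$ is not hyperelliptic, and $\deg L=4$. If $h^0(L)\leq2$, then at most one member of $|L|$ contains the general point $y$. By \eqref{eq:L}, that member contains the $p+2\geq5$ points $y,y_0,\dots,y_p$, which is impossible. So $h^0(L)\geq3$, and $L$ is special. By the equality case of Clifford's theorem, $L$ is a canonical divisor $K$. Thus $g_0=3$ and $Y_0$ is a smooth plane quartic.

It remains to compute $\sum a_i$. Consider the map
\[
\lambda\colon Y\to|K|\cong\mathbb P^2,\qquad P\mapsto\beta(P)+v(\beta(uP)).
\]
The divisors containing $y$ form a line in $|K|$. The pullback of this line is the fibre over $y$ of $Z+(u\times v)(Z)$, which has degree $2(p+1)$. So $(\lambda\pi)^*\mathcal O(1)$ has degree $4(p+1)$.

On the other hand, $\lambda\pi$ sends a general $x\in X'$ to the line through $\alpha(x)$ and $\alpha(wx)$. It is therefore given by the cross product of their coordinate vectors. The entries of this cross product are sections of $\alpha^*K+(\alpha w)^*K$, which has degree $8(p+1)$. Their common zero divisor is the pullback by $(\alpha,\alpha w)$ of the diagonal $\Delta$ of $Y_0\times Y_0$. By \eqref{eq:lef}, it has degree $T_p\cdot\Delta=2(p+1)-2\sum a_i$. We conclude that
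\[
4(p+1)=8(p+1)-2(p+1)+2\sum a_i,
\]
as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:star}}

Part (3) is Proposition~\ref{prop:lower}.

For Part (1), Theorem~\ref{thm:good} gives $g\leq6$ if $N$ is odd. So assume that $N$ is even, and take $p=2$. If $g_0=0$, then $g=r\leq4$ by \eqref{eq:E}. Suppose $g_0>0$. Apply \eqref{eq:ihara} and the inequality $n_3\geq n_1$ to $Y_0$ modulo $2$. Together with \eqref{eq:E}, they give
\[
\sum(a_i^4-9a_i^2+12)\leq12,\qquad\sum(a_i^3-7a_i)\leq6,\qquad\sum(a_i+1)^2\leq16-4r.
\]
We combine these, in the manner of Serre's explicit formulae \cite{Ser83}, using the identity
\[
4(a^4-9a^2+12)+12(a^3-7a)+33(a+1)^2=72+(2a^2+3a-3)^2.
\]
No algebraic integer is a root of $2a^2+3a-3$. Summing over the $a_i$ therefore yields
\[
72g_0<48+72+33(16-4r)=648-132r.
\]
Hence $72g<648$, and $g\leq8$.

For Part (2), by Theorem~\ref{thm:good} we may assume that $p\mid N$. Put $b=(p+1)(p+2)/2$. The product $\prod(2a_i-1)$ is an odd integer. By the inequality of arithmetic and geometric means, $\sum(2a_i-1)^2\geq g_0$. Equivalently,
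\[
\sum(a_i^2-a_i)\geq0,
\]
with equality only if every $a_i$ is $0$ or $1$. By Proposition~\ref{prop:lower}, there are three cases.
\begin{itemize}
\item If $g_0\leq1$, then \eqref{eq:nodes} gives $g\leq(p^2+p+2)/2<b$.
\item If $g_0=2$, then \eqref{eq:nodes} gives $g\leq b+1$. Equality would force $a_1,a_2\in\{0,1\}$ and $r=(p^2+3p)/2$. The left-hand side of \eqref{eq:E} would then be at least $2p^2+6p+2(p-1)^2>4p^2$. So $g\leq b$.
\item If $g_0=3$, then $\sum a_i=-(p+1)$, and so $\sum a_i^2\geq(p+1)^2/3$. Now \eqref{eq:nodes} gives
\[
g\leq\frac{p^2+5p+7}{3}=b+1-\frac{(p-2)(p+1)}{6}<b+1.
\]
\end{itemize}
In each case $g\leq b$. The final assertion of the theorem follows from Part (1) and from Part (2) with $p=3$. \qed

\section{Uniform bounds}\label{sec:uniform}

For $D>1$, Abramovich's inequality \cite[Theorem~1.1]{Abr96}, with the eigenvalue bound of Kim--Sarnak \cite{Kim03}, says that the gonality of $X_0^D(N)$ over $\C$ is at least $\frac{975}{8192}\bigl(g(X_0^D(N))-1\bigr)$. We use it to bound the number of primes dividing $DN$.

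\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
Put $\omega=\omega(DN)$ and $f=\varphi(D)\psi(N)/2^\omega$. Since $\psi(N)\geq N$, we have
\begin{equation}\label{eq:level}
DN\leq2^\omega f\cdot\frac{D}{\varphi(D)}.
\end{equation}
Let $\ell$ be the least prime not dividing $DN$. By Proposition~\ref{prop:key}, $Y$ has gonality at most $2(\ell+1)$. So $X_0^D(N)$ has gonality at most $2^{\omega+1}(\ell+1)$. It has at most $2^\omega$ elliptic points of each of the orders $2$ and $3$, so the genus formula gives $g(X_0^D(N))-1\geq2^\omega(f-7)/12$. Abramovich's inequality now yields
\begin{equation}\label{eq:f}
f\leq202(\ell+1)+7.
\end{equation}

Let $q_i$ be the $i$-th prime. Then $\ell\leq q_{\omega+1}$ and $f\geq\prod_{i\leq\omega}(q_i-1)/2$. For $\omega=8$ this product is $6480$, while $202(q_9+1)+7=4855$. Each further increase of $\omega$ by one multiplies the first quantity by at least $11$. It multiplies the second by less than $2$, by Bertrand's postulate. So \eqref{eq:f} forces $\omega\leq7$.

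It follows that $\ell\leq19$ and $f\leq4047$. Theorem~\ref{thm:good} gives $g\leq210$. As $\omega(D)$ is even, it is at most $6$, so $D/\varphi(D)\leq30030/5760$. Then \eqref{eq:level} gives $DN<3\cdot10^6$, proving (1). Since $\omega(D)\leq6$, some prime $p\leq17$ does not divide $D$. Thus (2) follows from Theorem~\ref{thm:star}.

Finally, suppose that $DN$ is odd, so that $\ell=2$ and $g\leq6$. Inequality \eqref{eq:gS} reads $11g\leq12+7S$. Therefore
\[
\#Y(\F_4)=5+4g-S\leq\frac{47+17g}{7}<22.
\]
By \eqref{eq:mass}, $f\leq252$. Six odd prime factors would give $f\geq1440$, so $\omega\leq5$. Then $\omega(D)\leq4$ and $D/\varphi(D)\leq1155/480$. By \eqref{eq:level}, $DN\leq9702$ if $\omega\leq4$, and $DN\leq19404$ if $\omega=5$. The only odd integer up to $19404$ with five distinct prime factors is $15015$. This proves (3).
\end{proof}

\end{document}
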